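\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\DE}{D(\mathcal{E})}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Riemann Sums and It\^o's Formula for Markov Processes Associated with Non-symmetric and Semi-Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every quasi-regular non-symmetric Dirichlet form, the zero energy part of Fukushima's decomposition is shown to have zero quadratic variation, and Nakao's integral is shown to be the limit of its Riemann sums. Both statements hold for quasi-every starting point and along all sequences of stopping time partitions with vanishing mesh. It\^o's formula is derived for functions with locally Lipschitz gradient and for arbitrary quasi-regular semi-Dirichlet forms.
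\vskip 0.5cm
\noindent {\bf Keywords:} Dirichlet form, semi-Dirichlet form, Nakao's integral, quadratic variation, stopping time partition, It\^o's formula.
\end{abstract}

\section{Introduction}

Let $(\cE,\DE)$ be a quasi-regular Dirichlet form on $L^2(E;m)$, not necessarily symmetric, and let $((X_t)_{t\ge0},(P_x)_{x\in E_\Delta})$ be its Markov process, with lifetime $\zeta$. Our terminology is that of \cite{FOT,MR92}. Functions in $\DE$ are always taken Borel, quasi-continuous and equal to $0$ at $\Delta$, and $\DE_b$ is the set of bounded ones. For $u\in\DE$, Fukushima's decomposition
\[
A^{[u]}_t:=u(X_t)-u(X_0)=M^{[u]}_t+N^{[u]}_t
\]
into a martingale additive functional and a continuous additive functional (CAF) of zero energy holds $P_x$-a.s. for quasi-every (q.e.) $x$.

By a {\it partition} $\pi$ of $[0,T]$ we mean a sequence of stopping times $0=\tau_0\le\tau_1\le\cdots\le T$ which is a.s. eventually equal to $T$. Its mesh is $|\pi|:=\sup_i(\tau_{i+1}-\tau_i)$. For a process $Y$ we write $\delta_iY_t:=Y_{\tau_{i+1}\wedge t}-Y_{\tau_i\wedge t}$, and we set
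\begin{equation}\label{sums}
S^\pi_t(v,u):=\sum_iv(X_{\tau_i})\,\delta_iA^{[u]}_t,\qquad
Q^\pi_t(v,u):=\sum_i\delta_iA^{[v]}_t\,\delta_iA^{[u]}_t .
\end{equation}
Our purpose is to show that, for all $x$ outside one exceptional set, these sums converge under $P_x$ along {\it every} sequence of partitions with vanishing mesh, just as they do for semimartingales, and to base It\^o's formula on their limits.

Nakao \cite{N} defined $\int_0^tv(X_s)dN^{[u]}_s$ for symmetric forms by a duality argument; see \cite{CFKZ,K10} for extensions. Chen, Ma and Sun \cite{CMS12} constructed this integral for non-symmetric forms and proved It\^o's formula for $\Phi(u_1,\dots,u_d)$ with $\Phi\in C^2$ and $u_j\in\DE_b$. Walsh \cite{W} did so independently, for functions locally in $\DE$. He also showed that the integral is a limit of Riemann sums, for $m$-a.e. starting point and along a subsequence of a given sequence of deterministic partitions. As is pointed out in \cite[Section 1]{W}, in order to use F\"ollmer's calculus \cite{Fo} for q.e. starting point one has to know that $N^{[u]}$ has zero quadratic variation under $P_x$ for q.e. $x$. This is known for particular processes and deterministic partitions, for instance for Brownian motion \cite{FP} and for uniformly elliptic diffusions \cite{DMS}, where heat kernel bounds are available. For semi-Dirichlet forms, It\^o's formula was obtained in \cite{CMS18} under the assumption that the form is locally comparable with Dirichlet forms.

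We go beyond these results in three respects. First, the convergence of (\ref{sums}) and the vanishing of the quadratic variation of $N^{[u]}$ are proved for all quasi-regular Dirichlet forms, q.e. starting point and all stopping time partitions (Theorem \ref{riemann}). To our knowledge this is new even for symmetric forms. Second, $\Phi$ need only have a locally Lipschitz gradient (Theorem \ref{ito}). The second order term is then a covariation, as in \cite{FPS,FP}; for symmetric forms, a different formula for non-smooth functions is given in \cite{W12}. Third, up to the lifetime, the convergence of (\ref{sums}) and It\^o's formula hold for every quasi-regular semi-Dirichlet form, with no further assumption (Theorem \ref{semi}).

The main step is the inequality
\begin{equation}\label{intro}
\sup_\pi E_\nu\Big[\sum_i\big(u(X_{\tau_{i+1}})-u(X_{\tau_i})\big)^2\Big]\le C\,\|\hat U_1\nu\|_\infty\,\cE_1(u,u),\qquad u\in\DE,
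\end{equation}
where $\hat U_1\nu$ is the 1-copotential of the initial measure $\nu$, and $C$ depends only on $T$ and the sector constant. The usual arguments rely on stationarity or on time reversal, and neither is compatible with stopping times. We sort the time intervals by the size of the oscillation of $u(X)$ and regard their occupation densities as a partition of unity in $\DE$.

Section 2 contains an energy inequality for such partitions of unity. In Section 3 we deduce (\ref{intro}) and the convergence of Riemann sums. Section 4 is devoted to It\^o's formula.

\section{An energy inequality}

By quasi-homeomorphism (\cite{CMR} and \cite[Chapter VI]{MR92}), in Sections 2 and 3 we may suppose that $(\cE,\DE)$ is a regular Dirichlet form, and that $X$ and its dual are Hunt processes with Borel transition functions $p_t$ and $\hat p_t$. Let $\tE$ be the symmetric part of $\cE$ and $(\cdot,\cdot)$ the inner product of $L^2(E;m)$. Put $\|f\|:=\cE_1(f,f)^{1/2}$, and fix $K\ge1$ with $|\cE_1(f,g)|\le K\|f\|\|g\|$. Pointwise relations between functions are understood q.e. In this section, $C$ denotes constants depending only on $K$.

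We recall some standard facts. For $f,z\in\DE$,
\begin{equation}\label{approx}
\cE_1(z,f)=\lim_{t\downarrow0}t^{-1}(z-e^{-t}p_tz,f)=\lim_{t\downarrow0}t^{-1}(z,f-e^{-t}\hat p_tf).
\end{equation}
Hence, for a constant $c\ge0$,
\begin{equation}\label{max}
z\ge0,\ f\le c,\ f=c\mbox{ on }\{z>0\}\quad\Longrightarrow\quad\cE_1(z,f)\ge0\mbox{ and }\cE_1(f,z)\ge0.
\end{equation}
In particular $\cE_1(f,g)\le0$ if $f,g\ge0$ and $fg=0$. Also by (\ref{approx}), for finite families in $\DE$,
\begin{equation}\label{contr}
\sum_i(f_i(x)-f_i(y))^2\le\sum_j(g_j(x)-g_j(y))^2\ \ (x,y\in E_\Delta)
\ \Longrightarrow\ \sum_i\|f_i\|^2\le\sum_j\|g_j\|^2.
\end{equation}
Thus, if at most $n$ of the $g_j$ are non-zero at each point, then
\begin{equation}\label{overlap}
\Big\|\sum_jg_j\Big\|^2\le2n\sum_j\|g_j\|^2.
\end{equation}

Let $\mu_f$ be the energy measure of $f$ for the symmetric Dirichlet form $\tE_1$, so that $\int h\,d\mu_f=2\tE_1(fh,f)-\tE_1(f^2,h)$ for $f,h\in\DE_b$. In terms of the Beurling--Deny formula for $\tE_1$ (\cite[Section 3.2]{FOT}),
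\begin{align*}
\|f\|^2&=\tfrac12\mu^c_f(E)+\iint(f(x)-f(y))^2J(dx,dy)+\int f^2dk,\\
\mu_f(dx)&=\mu^c_f(dx)+2\int_{y\in E}(f(x)-f(y))^2J(dx,dy)+f^2(x)k(dx).
\end{align*}
So $\mu_f(E)\le2\|f\|^2$. Let $f\in\DE$ and $g\in\DE_b$. Since $\mu^c_g(\{g=0\})=0$ (\cite[Theorem 4.3.8]{CF}) and $J$ is symmetric, the Cauchy--Schwarz inequality gives
\begin{equation}\label{local}
|\tE_1(f,g)|\le\mu_f(\{g\ne0\})^{1/2}\|g\|.
\end{equation}
For $\theta\in C^1_b(\mathbb R)$, the product and chain rules give
\begin{equation}\label{prod}
\|\theta(f)g\|\le\|\theta\|_\infty\|g\|+\|\theta'\|_\infty\Big(\int g^2d\mu_f\Big)^{1/2}.
\end{equation}

For $w\in\DE$ we define the (possibly infinite) seminorm
\[
|w|_*:=\sup\{|\cE_1(z,w)|\,:\,z\in\DE,\ 0\le z\le1\}.
\]
Bounds of this kind characterize semimartingales in \cite{Fu99}; here they refer to the dual process. Note that $|\cE_1(z,w)|\le2\|z\|_\infty|w|_*$, and that $\|w\|^2\le c|w|_*$ if $0\le w\le c$. Our first lemma is a version of Kato's inequality.

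\begin{lem}\label{kato}
Let $w\in\DE$ and $c,\beta\ge0$. If $\cE_1(z,w)\le\beta$ for all $z\in\DE$ with $0\le z\le1_{\{w>c\}}$, then $|(w-c)^+|_*\le\beta$. In particular, for $f,g\in\DE$,
\[
|(f-c)^+|_*\le|f|_*,\qquad|f\wedge c|_*\le2|f|_*,\qquad|f\wedge g|_*\le2|f|_*+|g|_*.
\]
\end{lem}
\begin{proof}
Put $y=(w-c)^+$, let $z\in\DE$ with $0\le z\le1$, and put $p=(z-ny)^+$. Then $0\le z-p\le1_{\{w>c\}}$. By (\ref{max}),
\begin{align*}
\cE_1(z-p,y)&=\cE_1(z-p,w)-\cE_1(z-p,w\wedge c)\le\beta,\\
n\cE_1(p,y)&=\cE_1(p,z)-\cE_1(p,z-ny)\le K\|p\|\|z\|-\|p\|^2\le K^2\|z\|^2.
\end{align*}
Letting $n\to\infty$, we get $\cE_1(z,y)\le\beta$. Next put $q=(z+ny)\wedge1$. The bound just proved applies to $q-z$, so $\cE_1(z,y)\ge\cE_1(q,y)-\beta$. By (\ref{max}) again,
\[
n\cE_1(q,y)=\cE_1(q,z+ny)-\cE_1(q,z)\ge\|q\|^2-K\|q\|\|z\|\ge-K^2\|z\|^2.
\]
Hence $\cE_1(z,y)\ge-\beta$. The last assertions follow since $f\wedge g=f-(f-g)^+$.
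\end{proof}

The next lemma replaces orthogonality. Its proof adapts the doubling argument of Gurarii--Gurarii \cite{GG} and James \cite{Ja} for bases of uniformly convex spaces. Set $\kappa:=2-1/(2K^2)\in(1,2)$.

\begin{lem}\label{james}
Let $n=2^l$, $\eta\ge0$ and $f_1,\dots,f_n\in\DE$, with $\cE_1(f_j,f_i)\le\eta$ whenever $j>i$. Then $\|\sum_if_i\|^2\le\kappa^l\sum_i\|f_i\|^2+n^3\eta$.
\end{lem}
\begin{proof}
Suppose $\cE_1(g,f)\le\beta$ with $\beta\ge0$. From $\|f\|^2=\cE_1(f-g,f)+\cE_1(g,f)$ we get $\|f\|^2\le K^2\|f-g\|^2+2\beta$. The same bound holds for $\|g\|^2=\cE_1(g,g-f)+\cE_1(g,f)$. The parallelogram law then gives $\|f+g\|^2\le\kappa(\|f\|^2+\|g\|^2)+2\beta$.

Let $D_p$ be the sum of $\|\sum_{i\in I}f_i\|^2$ over the consecutive blocks $I$ of length $2^p$. Applying the above to adjacent blocks with $\beta=4^p\eta$, we obtain $D_{p+1}\le\kappa D_p+2^pn\eta$. Hence $D_l\le\kappa^lD_0+ln^2\eta$.
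\end{proof}

We now gain a power of $n$ over (\ref{overlap}).

\begin{prop}\label{gain}
Let $l\ge1$, and let $w_k\in\DE$, with $k$ in a finite subset of $\mathbb Z$, satisfy $0\le w_k\le2^{-k}$. If at most $n=2^l$ of the $w_k$ are non-zero at each point, then
\[
\Big\|\sum_kw_k\Big\|^2\le C\,l\,\kappa^l\sum_k2^{-k}|w_k|_*.
\]
\end{prop}
\begin{proof}
Split the indices into residue classes modulo $3l$. By the Cauchy--Schwarz inequality it suffices to prove the bound without the factor $l$ for one class. After relabelling, we have $0\le w_k\le\eps_k:=\eps_0\rho^k$ for $k=0,1,\dots,r$, where $\rho=n^{-3}$. Put $a_k=\eps_k|w_k|_*$ and $A=\sum_ka_k$, which we may assume finite.

(i) {\it Truncation.} Let $s_k=w_k\wedge\eps_{k+1}$ and $y_k=w_k-s_k$. By Lemma \ref{kato},
\[
\|y_k\|^2\le\eps_k|y_k|_*\le a_k,\qquad\|s_k\|^2\le\eps_{k+1}|s_k|_*\le2\rho a_k.
\]
By (\ref{overlap}), $\|\sum_ks_k\|^2\le4n\rho A\le4A$. It remains to estimate $\sum_ky_k$.

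(ii) {\it Counting the earlier terms.} Define $g_k=2\sum_{j<k}s_j/\eps_{j+1}$. Then $g_k\le2n-2$ on $\{y_k>0\}$, and
\begin{equation}\label{count}
g_k\ge g_j+2\ \mbox{ on }\{y_j>0\},\qquad j<k.
\end{equation}
Moreover $\eps_k\|g_k\|\le2\sum_{j<k}\rho^{k-j-1}\|s_j\|$ and $\eps_k^2|g_k|_*\le4\sum_{j<k}\rho^{2(k-j)-1}a_j$. Since $\rho\le1/8$,
\begin{equation}\label{gk}
\sum_k\eps_k^2\big(\|g_k\|^2+|g_k|_*\big)\le CA.
\end{equation}
Put $t_{k,-1}=y_k$ and, for $0\le i\le2n-1$,
\[
t_{k,i}=y_k\wedge\big(\eps_k(g_k-i)^+\big),\qquad y_{k,i}=t_{k,i-1}-t_{k,i},\qquad W_i=\sum_ky_{k,i}.
\]
Then $0\le y_{k,i}\le\eps_k$ and $\sum_iy_{k,i}=y_k$. Also, $y_{k,i}>0$ only where $y_k>0$ and $|g_k-i|<1$. Together with (\ref{count}) this shows that
\begin{equation}\label{disj}
y_{j,i'}\,y_{k,i}=0\quad\mbox{if }j<k\mbox{ and }i'\ge i,\quad\mbox{or if }j=k\mbox{ and }i'\ge i+2.
\end{equation}

(iii) {\it Almost orthogonality.} For fixed $k$, at most two of the $y_{k,i}$ are non-zero at each point. So (\ref{contr}) gives $\sum_i\|y_{k,i}\|^2\le32(\|y_k\|^2+\eps_k^2\|g_k\|^2)$. By (\ref{disj}), at most one summand of $W_i$ is non-zero at each point. Hence $\sum_i\|W_i\|^2\le CA$ by (\ref{overlap}) and (\ref{gk}).

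By Lemma \ref{kato}, $|y_{k,i}|_*\le4|y_k|_*+2\eps_k|g_k|_*$. Let $i'\ge i+2$. By (\ref{disj}) and (\ref{max}), $\cE_1(y_{j,i'},y_{k,i})\le0$ for $j\le k$. Therefore
\[
\cE_1(W_{i'},W_i)\le\sum_k\sum_{j>k}\eps_j|y_{k,i}|_*\le2\rho\sum_k\eps_k|y_{k,i}|_*\le Cn^{-3}A.
\]
Lemma \ref{james}, applied to the even and to the odd indices $i$, yields $\|\sum_ky_k\|^2=\|\sum_iW_i\|^2\le C\kappa^lA$.
\end{proof}

Fix $v\in\DE_b$. As in \cite[Lemma 2.1]{CMS12}, applied to the dual form, let $v^\circ\in\DE$ satisfy $\cE_1(\cdot,v)=\tE_1(\cdot,v^\circ)$. Put $\mu:=\mu_v+\mu_{v^\circ}$. Then $\mu(E)\le C\|v\|^2$.

\begin{lem}\label{obst}
Let $\eps>0$ and $0<\delta\le1$, and let $\theta\in C^2(\mathbb R)$ satisfy $|\theta|\le\eps$, $|\theta'|\le1$, $|\theta''|\le1/\eps$. Let $U$ be a Borel set and $\psi\in\DE$ with $0\le\psi\le1_U$ and $b:=\eps^2|\psi|_*+\mu(U)<\infty$. Then $\theta(v)\psi=w+z$, where $w,z\in\DE_b$ vanish outside $U$ and
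\[
|w|\le2\eps,\qquad\eps|w^\pm|_*\le8b/\delta,\qquad\|z\|^2\le\mu(U)+14\delta b.
\]
\end{lem}
\begin{proof}
Put $F=\theta(v)\psi$. We first show that, for $z\in\DE_b$ vanishing outside $U$,
\begin{equation}\label{comm}
|\cE_1(z,F)|\le\mu(U)^{1/2}\|z\|+7b\eps^{-1}\|z\|_\infty.
\end{equation}
Extend $e^{-t}\hat p_t(x,\cdot)$ to a probability measure $q_t(x,\cdot)$ on $E_\Delta$. For $f\in\DE_b$, (\ref{approx}) gives
\[
\lim_{t\downarrow0}\frac1t\iint|z(x)|(f(x)-f(y))^2q_t(x,dy)m(dx)=2\cE_1(|z|f,f)-\cE_1(|z|,f^2)\le2\int|z|d\mu_f.
\]
The inequality holds because the difference of its two sides is the corresponding limit for $p_t$, which is non-negative. By Taylor's formula, for $x\in E$ and $y\in E_\Delta$,
\begin{multline*}
\big|F(y)-F(x)-(\theta'(v)\psi)(x)(v(y)-v(x))-\theta(v(x))(\psi(y)-\psi(x))\big|\\
\le\eps^{-1}(v(y)-v(x))^2+\eps(\psi(y)-\psi(x))^2.
\end{multline*}
Using (\ref{approx}) and $\mu_\psi(E)\le2\|\psi\|^2\le2|\psi|_*$, we obtain
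\[
|\cE_1(z,F)-\cE_1(z\psi\theta'(v),v)-\cE_1(z\theta(v),\psi)|\le\|z\|_\infty\big(2\eps^{-1}\mu(U)+4\eps|\psi|_*\big).
\]
Now $|\cE_1(z\theta(v),\psi)|\le2\eps\|z\|_\infty|\psi|_*$. By (\ref{local}) with $f=v^\circ$, and by (\ref{prod}),
\[
|\cE_1(z\psi\theta'(v),v)|\le\mu(U)^{1/2}\Big(\|z\|+\|z\|_\infty|\psi|_*^{1/2}+\eps^{-1}\|z\|_\infty\mu(U)^{1/2}\Big).
\]
These three bounds imply (\ref{comm}).

The set $\mathcal K=\{y\in\DE:|y|\le\delta\eps1_U\}$ is closed and convex. By Stampacchia's theorem (\cite[Theorem I.2.6]{MR92}), there is $z\in\mathcal K$ such that $w:=F-z$ satisfies $\cE_1(y,w)\le\cE_1(z,w)$ for all $y\in\mathcal K$. Taking $y=0$ and using (\ref{comm}), we get
\[
0\le\cE_1(z,w)\le\mu(U)^{1/2}\|z\|+7\delta b-\|z\|^2\le8b.
\]
This gives the bound on $\|z\|$. It also shows that $|\cE_1(y,w)|\le8b/(\delta\eps)$ whenever $0\le y\le1_U$. As $w$ vanishes outside $U$, Lemma \ref{kato} applies to $w$ and $-w$ with $c=0$.
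\end{proof}

\begin{thm}\label{energy}
Let $v\in\DE_b$. For $k$ in a finite subset of $\mathbb Z$, let $\phi_k\in\DE$ and $\theta_k\in C^2(\mathbb R)$ satisfy
\[
\phi_k\ge0,\qquad\sum_k\phi_k\le1,\qquad|\theta_k|\le2^{-k},\qquad|\theta_k'|\le1,\qquad|\theta_k''|\le2^k.
\]
Then
\[
\Big\|\sum_k\theta_k(v)\phi_k\Big\|^2\le C\Big(\|v\|^2+\sum_k4^{-k}|\phi_k|_*\Big).
\]
\end{thm}
\begin{proof}
Let $B$ be the expression in parentheses, which we may assume finite. For $l\ge1$, define
\[
U_{k,l}=\{\phi_k>2^{-l}\},\qquad\psi_{k,l}=2^l\big((\phi_k-2^{-l})^+-(\phi_k-2^{1-l})^+\big).
\]
Then $0\le\psi_{k,l}\le1_{U_{k,l}}$ and $|\psi_{k,l}|_*\le2^{l+1}|\phi_k|_*$. Since $\sum_k\phi_k\le1$,
\begin{equation}\label{layers}
\sum_k1_{U_{k,l}}\le2^l,\qquad\sum_{k,l}2^{-l}1_{U_{k,l}}\le2.
\end{equation}
The function $\phi_k-\sum_{l\le j}2^{-l}\psi_{k,l}=\phi_k\wedge2^{-j}$ tends to $0$ uniformly and in $\DE$ as $j\to\infty$. So, by (\ref{prod}), $\theta_k(v)\phi_k=\sum_l2^{-l}\theta_k(v)\psi_{k,l}$ in $\DE$.

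Write $\theta_k(v)\psi_{k,l}=w_{k,l}+z_{k,l}$ by Lemma \ref{obst}, with $\eps=2^{-k}$, $\delta=l^{-2}$ and $U=U_{k,l}$. The corresponding numbers $b_{k,l}$ satisfy $\sum_kb_{k,l}\le C2^lB$. Proposition \ref{gain}, applied to $w^\pm_{k,l}/2$, gives $\|\sum_kw_{k,l}\|^2\le Cl^3\kappa^l2^lB$. Since $\kappa<2$,
\[
\sum_l2^{-l}\Big\|\sum_kw_{k,l}\Big\|\le CB^{1/2}\sum_ll^{3/2}(\kappa/2)^{l/2}\le CB^{1/2}.
\]
For any $f\in\DE$, (\ref{local}) and (\ref{layers}) give
\begin{align*}
\sum_{k,l}2^{-l}|\tE_1(f,z_{k,l})|&\le\Big(\sum_{k,l}2^{-l}\mu_f(U_{k,l})\Big)^{1/2}\Big(\sum_{k,l}2^{-l}\big(\mu(U_{k,l})+14l^{-2}b_{k,l}\big)\Big)^{1/2}\\
&\le C\|f\|B^{1/2}.
\end{align*}
Thus $|\tE_1(f,\sum_k\theta_k(v)\phi_k)|\le C\|f\|B^{1/2}$ for all $f\in\DE$, which is the assertion.
\end{proof}

\section{Stochastic integrals as limits of Riemann sums}

Let $L$ be the generator and $R_\alpha$ the resolvent of $X$. The space
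\[
\cC:=\{R_1g\,:\,g\in L^2(E;m)\mbox{ is bounded and Borel}\}
\]
is dense in $\DE$. For $u\in\cC$, both $u$ and $Lu$ are bounded and $N^{[u]}_t=\int_0^tLu(X_s)ds$. We write $u(X_{s-})$ for the left limit of the process $u(X)$ at $s$, and $\Delta u(X_s)$ for its jump.

We recall Nakao's integral from \cite[Definition 2.4]{CMS12}. Let $u\in\DE$ and $v\in\DE_b$, and let $\tilde\mu_{\langle\cdot,\cdot\rangle}$ be the mutual energy measure of $\tE$. Define $u^*,w\in\DE$ by $\tE_1(u^*,f)=\cE_1(u,f)$ and $\cE_1(w,f)=\frac12\int v\,d\tilde\mu_{\langle f,u^*\rangle}$ for $f\in\DE$. Let $G$ be the CAF with signed Revuz measure $\tilde\mu_{\langle v,u^*\rangle}$. Then
\begin{equation}\label{nakao}
\int_0^tv(X_s)dN^{[u]}_s:=N^{[w]}_t+B_t,\qquad B_t:=-\int_0^t\big(w+(u^*-u)v\big)(X_s)ds-\tfrac12G_t,
\end{equation}
and $\int_0^tv(X_{s-})dA^{[u]}_s$ is the sum of (\ref{nakao}) and $\int_0^tv(X_{s-})dM^{[u]}_s$. Note that $\|u^*\|\le K\|u\|$ and $\|w\|\le K\|v\|_\infty\|u\|$. We use the following known facts.

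\begin{itemize}
\item[(a)] For $u\in\cC$, the integral (\ref{nakao}) equals $\int_0^t(vLu)(X_s)ds$ (\cite[Remark 2.5]{CMS12} and the discussion after it).
\item[(b)] If $u_n\to u$ in $\DE$, then along a subsequence $A^{[u_n]}$, $N^{[u_n]}$ and $\int v(X)dN^{[u_n]}$ converge locally uniformly to the corresponding processes for $u$, $P_x$-a.s. for q.e. $x$ (\cite[Theorem 2.7]{CMS12} and \cite[Section 3.2]{W}).
\item[(c)] Let $\hat S_{00}$ be the set of finite measures $\nu$ of finite energy integral with $\|\hat U_1\nu\|_\infty<\infty$. A Borel set is exceptional if and only if it is null for all $\nu\in\hat S_{00}$ (\cite[Theorem 2.2.3]{FOT} and \cite[Theorem 2.3.8]{O}).
\end{itemize}

Fix $T>0$ and $\nu\in\hat S_{00}$, normalized so that $\hat U_1\nu\le e^{-T}$. In this section, $C$ depends only on $K$ and $T$. For Borel $g\ge0$ and a positive CAF $A$ with Revuz measure $\mu_A$,
\begin{equation}\label{revuz}
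E_\nu\Big[\int_0^Tg(X_s)ds\Big]\le\int g\,dm,\qquad E_\nu[A_T]\le\mu_A(E),\qquad E_\nu[\langle M^{[u]}\rangle_T]\le2\|u\|^2.
\end{equation}
Indeed, the first bound follows from $\int R_1g\,d\nu=(g,\hat U_1\nu)$. It yields $E_\nu[\int_0^T(A_{s+t}-A_s)ds]\le E_m[A_t]\le t\mu_A(E)$, and the second follows on dividing by $t\downarrow0$. The third is a special case of the second.

A {\it chain} is a finite sequence $\pi$ of stopping times $0=\tau_0\le\cdots\le\tau_r\le T$. For a chain or a partition we put
\[
O^\pi(Y):=\sum_i\sup_t(\delta_iY_t)^2,\qquad
D^\pi(v,u):=\sup_{t\le\sup_i\tau_i}\Big|\int_0^tv(X_s)dN^{[u]}_s-\sum_iv(X_{\tau_i})\delta_iN^{[u]}_t\Big|.
\]
Bounds on the expectations of these quantities pass from chains to partitions by monotone convergence.

\begin{lem}\label{osc}
For an adapted c\`adl\`ag process $Y$, with suprema over all chains,
\[
\sup_\pi E_\nu[O^\pi(Y)]\le16\sup_\pi E_\nu\Big[\sum_i(Y_{\tau_{i+1}}-Y_{\tau_i})^2\Big].
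\]
\end{lem}
\begin{proof}
Fix $\pi$, $i$ and $\eta>0$. Put $d_t=|Y_t-Y_{\tau_i}|$, $\sigma_0=\tau_i$ and
\[
\sigma_{j+1}=\inf\{t\ge\sigma_j:d_t>2d_{\sigma_j}+\eta\}\wedge\tau_{i+1}.
\]
Eventually $\sigma_j=\tau_{i+1}$. Let $b=\max_j|Y_{\sigma_{j+1}}-Y_{\sigma_j}|$. If $j\ge1$ and $\sigma_j<\tau_{i+1}$, then $d_{\sigma_j}\ge2d_{\sigma_{j-1}}$, so $d_{\sigma_j}\le2b$. Hence $d\le4b+\eta$ on $[\tau_i,\tau_{i+1}]$. Now insert $\sigma_1,\dots,\sigma_n$ into $\pi$ for every $i$, let $n\to\infty$, and then let $\eta\downarrow0$.
\end{proof}

\begin{lem}\label{occ}
Let $\sigma\le\tau\le T$ be stopping times and let $\xi$ be $\cF_\sigma$-measurable with $0\le\xi\le1$. Then there is $\phi\in\DE$ with $|\phi|_*\le(1+T)P_\nu(\sigma<\tau)$ such that
\[
\int g\phi\,dm=E_\nu\Big[\xi\int_\sigma^\tau g(X_s)ds\Big]\quad\mbox{for all bounded Borel }g.
\]
\end{lem}
\begin{proof}
By (\ref{revuz}), a density $\phi$ with $0\le\phi\le1$ exists, and $\int\phi\,dm\le TP_\nu(\sigma<\tau)$. Let $f\in L^2(E;m)$ be Borel with $0\le f\le1$. Dynkin's formula gives
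\[
|\alpha(f-\alpha R_\alpha f,\phi)|=\big|E_\nu[\xi(\alpha R_\alpha f(X_\sigma)-\alpha R_\alpha f(X_\tau))]\big|\le P_\nu(\sigma<\tau),\qquad\alpha>0.
\]
Taking $f=\phi$ shows that $\phi\in\DE$ (\cite[Theorem I.2.13]{MR92}). For $f\in\DE$, letting $\alpha\to\infty$ gives $|\cE(f,\phi)|\le P_\nu(\sigma<\tau)$.
\end{proof}

\begin{prop}\label{bil}
Let $u\in\cC$ and $v\in\DE_b$. For a chain $\pi$, put
\[
Z_i=\int_{\tau_i}^{\tau_{i+1}}(v(X_s)-v(X_{\tau_i}))Lu(X_s)ds.
\]
Then
\[
E_\nu\Big[\sum_i\big|E_\nu[Z_i\,|\,\cF_{\tau_i}]\big|\Big]\le C\|u\|\Big(\|v\|+E_\nu[O^\pi(A^{[v]})]^{1/2}\Big).
\]
\end{prop}
\begin{proof}
It suffices to bound $|E_\nu[\sum_i\xi_iZ_i]|$ for $\cF_{\tau_i}$-measurable $\xi_i$ with values in $[0,1]$. Choose a smooth function $\theta$ of period $5$ with $\theta(s)=s$ on $[-2,2]$. For $0\le p\le4$, put $\theta^p(s)=\theta(s-p)$, and let $c_p$ be the indicator of $\{b:\lfloor b\rfloor\equiv p\bmod5\}$. Put $\theta^5\equiv-1$ and $c_5(b)=b-\lfloor b\rfloor$. Then $0\le c_p\le1$ and, for $k\in\mathbb Z$,
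\begin{equation}\label{sep}
a-b=\sum_{p=0}^5c_p(2^kb)\,2^{-k}\theta^p(2^ka)\qquad\mbox{if }|a-b|\le2^{-k}.
\end{equation}
Define
\[
\sigma_{i,k}=\inf\{t\ge\tau_i:|v(X_t)-v(X_{\tau_i})|>2^{-k}\}\wedge\tau_{i+1},\qquad I_{i,k}=[\sigma_{i,k+1},\sigma_{i,k}).
\]
These intervals are disjoint. We have $|v(X_s)-v(X_{\tau_i})|\le2^{-k}$ on $I_{i,k}$, and $v(X_s)=v(X_{\tau_i})$ on $[\tau_i,\tau_{i+1})\setminus\bigcup_kI_{i,k}$. By Lemma \ref{occ} there are $\phi^p_k\in\DE$ with
\[
\int g\phi^p_k\,dm=E_\nu\Big[\sum_i\xi_i\,c_p(2^kv(X_{\tau_i}))\int_{I_{i,k}}g(X_s)ds\Big].
\]
They are non-negative, and $\sum_k\phi^p_k\le1$ by (\ref{revuz}). If $I_{i,k}\ne\emptyset$, then $\sup_t|\delta_iA^{[v]}_t|>2^{-k-1}$. Therefore
\[
\sum_k4^{-k}|\phi^p_k|_*\le(1+T)\sum_{i,k}4^{-k}P_\nu(I_{i,k}\ne\emptyset)\le CE_\nu[O^\pi(A^{[v]})].
\]
By (\ref{sep}) and dominated convergence,
\[
E_\nu\Big[\sum_i\xi_iZ_i\Big]=-\lim_{n\to\infty}\sum_{p=0}^5\cE\Big(u,\sum_{|k|\le n}2^{-k}\theta^p(2^kv)\phi^p_k\Big).
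\]
The assertion follows from Theorem \ref{energy}, applied to a fixed multiple of the functions $s\mapsto2^{-k}\theta^p(2^ks)$.
\end{proof}

The next theorem contains (\ref{intro}), by rescaling $\nu$.

\begin{thm}\label{maximal}
Let $u\in\DE$ and $v\in\DE_b$. For every chain $\pi$,
\begin{gather}
E_\nu[O^\pi(A^{[u]})]+E_\nu[O^\pi(N^{[u]})]\le C\|u\|^2,\label{m1}\\
E_\nu[D^\pi(v,u)]\le C\|u\|\big(\|v\|+\nu(E)^{1/2}\|v\|_\infty\big).\label{m2}
\end{gather}
\end{thm}
\begin{proof}
By (b) and Fatou's lemma we may assume $u\in\cC$. Doob's inequality and (\ref{revuz}) give $E_\nu[O^\pi(M^{[u]})]\le8\|u\|^2$. As $Lu$ is bounded, $q:=\sup_\pi E_\nu[O^\pi(A^{[u]})]$ is finite. Take $v=u$ in Proposition \ref{bil}. Integration by parts for the bounded semimartingale $u(X)$ yields
\[
E_\nu\Big[\sum_i(\delta_iA^{[u]}_T)^2\Big]=2E_\nu\Big[\sum_iZ_i\Big]+E_\nu[\langle M^{[u]}\rangle_{\tau_r}]\le C\|u\|(\|u\|+q^{1/2}).
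\]
By Lemma \ref{osc}, $q\le C\|u\|(\|u\|+q^{1/2})$. Hence $q\le C\|u\|^2$, and (\ref{m1}) follows.

For general $v$, put $\beta=\|u\|(\|v\|+\nu(E)^{1/2}\|v\|_\infty)$. Let $|B|_T$ be the total variation on $[0,T]$ of the process $B$ in (\ref{nakao}). By (\ref{revuz}),
\[
E_\nu[|B|_T]\le(T\nu(E))^{1/2}\|w+(u^*-u)v\|_{L^2}+\|v\|\|u^*\|\le C\beta.
\]
Put $Y_i(t)=\delta_iN^{[w]}_t-v(X_{\tau_i})\delta_iN^{[u]}_t$. Then
\begin{equation}\label{three}
D^\pi(v,u)\le\max_j\Big|\sum_{i<j}Y_i(T)\Big|+\max_i\sup_t|Y_i(t)|+|B|_T.
\end{equation}
By (\ref{m1}), $E_\nu[\sum_i\sup_tY_i(t)^2]\le C\|v\|_\infty^2\|u\|^2$. So the middle term of (\ref{three}) has expectation at most $C\beta$. By Doob's inequality, the same is true of the maximum of the absolute value of the martingale $\sum_{i<j}(Y_i(T)-E_\nu[Y_i(T)|\cF_{\tau_i}])$. Finally $Y_i(T)=Z_i-\delta_iB_T$ by (a). Hence $E_\nu[\sum_i|E_\nu[Y_i(T)|\cF_{\tau_i}]|]\le C\beta$ by Proposition \ref{bil} and (\ref{m1}). This proves (\ref{m2}).
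\end{proof}

\begin{thm}\label{riemann}
Let $(\cE,\DE)$ be a quasi-regular Dirichlet form, $u\in\DE$ and $v\in\DE_b$. There is an exceptional set such that, for every $x$ outside it, every $T>0$ and every sequence $(\pi_n)$ of partitions of $[0,T]$ with $|\pi_n|\to0$ in $P_x$-probability,
\begin{align}
\sum_i(\delta_iN^{[u]}_t)^2&\longrightarrow0,\label{r0}\\
S^{\pi_n}_t(v,u)&\longrightarrow\int_0^tv(X_{s-})dA^{[u]}_s,\label{r1}\\
Q^{\pi_n}_t(v,u)&\longrightarrow[v,u]_t:=\langle M^{[v],c},M^{[u],c}\rangle_t+\sum_{0<s\le t}\Delta v(X_s)\Delta u(X_s),\label{r2}
\end{align}
uniformly in $t\in[0,T]$ in $P_x$-probability.
\end{thm}
\begin{proof}
Fix an integer $T$; chains in $[0,T]$ also cover all shorter intervals. For $f\in\DE$, put $H^\pi(f)=O^\pi(N^{[f]})^{1/2}+D^\pi(v,f)$, which is subadditive in $f$. Put $\Lambda_f(x)=\sup_\pi E_x[H^\pi(f)]$, the supremum being over all chains. We claim that, off a Borel exceptional set, $\Lambda_f$ is Borel, and that
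\begin{equation}\label{Lam}
\int\Lambda_f\,d\nu\le c\,\|f\|,\qquad\nu\in\hat S_{00},
\end{equation}
where $c$ depends on $K,T,\nu,v$ but not on $f$.

For dyadic $t$, let $\mathcal A_t$ be the algebra generated by the events $\{X_s\in U\}$, with $s\le t$ dyadic and $U$ in a countable base of $E$. Let $\Pi$ be the countable set of chains which take finitely many dyadic values and satisfy $\{\tau_i\le t\}\in\mathcal A_t$. If the times of an arbitrary chain are rounded up to finer and finer dyadic grids, then $H^\pi(f)$ converges a.s. This is because $v(X)$ is right continuous, while $N^{[f]}$ and $\int v(X)dN^{[f]}$ are continuous. Each rounded chain coincides with a member of $\Pi$ outside an event of arbitrarily small $P_x$-probability. By Fatou's lemma, $\Lambda_f(x)=\sup_{\pi\in\Pi}E_x[H^\pi(f)]$. By (a) and (b), these countably many expectations are Borel in $x$ off a Borel exceptional set.

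Given $\pi^1,\dots,\pi^n\in\Pi$, let $j(x)$ be the first index that maximizes $E_x[H^{\pi^j}(f)]$. Then $\pi^{j(X_0)}$ is a chain (repeat last terms to equalize the lengths). Theorem \ref{maximal}, applied to this chain, gives $\int\max_jE_x[H^{\pi^j}(f)]\nu(dx)\le c\|f\|$. Now (\ref{Lam}) follows by monotone convergence.

Choose $u_j\in\cC$ with $\|u-u_j\|\le2^{-j}$. By (\ref{Lam}) and (c), $\sum_j\Lambda_{u-u_j}(x)<\infty$ for q.e. $x$. Fix such an $x$. We have $O^\pi(N^{[u_j]})\le T\|Lu_j\|_\infty^2|\pi|$ and
\[
D^\pi(v,u_j)\le\|Lu_j\|_\infty\sum_i\int_{\tau_i}^{\tau_{i+1}}|v(X_s)-v(X_{\tau_i})|ds.
\]
Since $v(X)$ is c\`adl\`ag, $H^{\pi_n}(u_j)\to0$ in $P_x$-probability for each $j$. Hence, for $\eta>0$,
\[
\limsup_{n\to\infty}P_x(H^{\pi_n}(u)>2\eta)\le\eta^{-1}\Lambda_{u-u_j}(x)\longrightarrow0\quad\mbox{as }j\to\infty.
\]
Thus $O^{\pi_n}(N^{[u]})$ and $D^{\pi_n}(v,u)$ tend to $0$ in $P_x$-probability, which gives (\ref{r0}). After enlarging the exceptional set, $O^{\pi_n}(N^{[v]})\to0$ as well.

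By \cite[I.4.44 and I.4.47]{JS}, applied along subsequences on which the mesh tends to $0$ a.s., the sums $\sum_iv(X_{\tau_i})\delta_iM^{[u]}$ and $\sum_i\delta_iM^{[v]}\delta_iM^{[u]}$ converge uniformly in probability to $\int v(X_-)dM^{[u]}$ and $[M^{[v]},M^{[u]}]$. The first fact gives (\ref{r1}). The second gives (\ref{r2}) by the Cauchy--Schwarz inequality, since $O^{\pi_n}(M^{[u]})$ and $O^{\pi_n}(M^{[v]})$ are bounded in $L^1(P_x)$.
\end{proof}

\section{It\^o's formula}

Throughout this section, $\Phi\in C^1(\mathbb R^d)$ has locally Lipschitz partial derivatives $\Phi_1,\dots,\Phi_d$, and $[v,u]^c$ is the continuous part of the finite variation process $[v,u]$. For a constant $c$ we put $\int_0^tc\,dA^{[u]}_s=cA^{[u]}_t$ and $[c,u]=0$. Then Theorem \ref{riemann} holds for $v\in\DE_b+\mathbb R$. This class contains $\Phi_j(u_1,\dots,u_d)$ whenever $u_1,\dots,u_d\in\DE_b$.

\begin{thm}\label{ito}
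Let $(\cE,\DE)$ be a quasi-regular Dirichlet form and $u=(u_1,\dots,u_d)$ with $u_j\in\DE_b$. Then for q.e. $x$, $P_x$-a.s. for all $t\ge0$,
\begin{align}
\Phi(u(X_t))-\Phi(u(X_0))={}&\sum_{j=1}^d\int_0^t\Phi_j(u(X_{s-}))dA^{[u_j]}_s+\frac12\sum_{j=1}^d[\Phi_j(u),u_j]^c_t\nonumber\\
&+\sum_{0<s\le t}\Big(\Delta\Phi(u(X_s))-\sum_{j=1}^d\Phi_j(u(X_{s-}))\Delta u_j(X_s)\Big),\label{itof}
\end{align}
and the last sum converges absolutely.
\end{thm}
\begin{proof}
First let $\Phi$ be smooth. We use F\"ollmer's pathwise argument \cite{Fo}. Put
\[
r(a,b)=\Phi(b)-\Phi(a)-\tfrac12(\nabla\Phi(a)+\nabla\Phi(b))\cdot(b-a).
\]
Then $|r(a,b)|\le c|b-a|^3$ on the range of $u$. For a deterministic partition $\pi=(t_i)$ of $[0,T]$ and $t\le T$, the left side of (\ref{itof}) equals
\[
\sum_j\Big(S^\pi_t(\Phi_j(u),u_j)+\tfrac12Q^\pi_t(\Phi_j(u),u_j)\Big)+\sum_ir\big(u(X_{t_i\wedge t}),u(X_{t_{i+1}\wedge t})\big).
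\]
By Theorem \ref{riemann}, for q.e. $x$ there are such partitions $\pi_n$, with $|\pi_n|\to0$, along which these $S^\pi$ and $Q^\pi$, and also $Q^\pi(u_j,u_j)$, converge uniformly $P_x$-a.s. Let $\eta>0$. In the last sum, the intervals containing a jump of $u(X)$ of size greater than $\eta$ contribute, in the limit, the sum of $r(u(X_{s-}),u(X_s))$ over those jumps. For large $n$, the other intervals contribute at most $2c\eta\sum_jQ^{\pi_n}_t(u_j,u_j)$ in absolute value. So the last sum tends to $\sum_{s\le t}r(u(X_{s-}),u(X_s))$. Adding the jump part of $\frac12\sum_j[\Phi_j(u),u_j]$ to it, we obtain (\ref{itof}).

In general, mollification gives smooth $\Phi^n$ such that, on a ball containing the range of $u$ and the origin, $\Phi^n\to\Phi$ in $C^1$ and the gradients $\nabla\Phi^n$ are uniformly Lipschitz. The functions $f^n_j:=(\Phi^n_j-\Phi_j)(u)-(\Phi^n_j-\Phi_j)(0)$ are bounded in $\DE$ by (\ref{contr}) and tend to $0$ uniformly. Hence they tend to $0$ weakly in $\DE$. By Mazur's lemma, after replacing the $\Phi^n$ by convex combinations, we may assume $\sum_{n,j}\|f^n_j\|^2<\infty$.

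We now pass to the limit in (\ref{itof}). By (\ref{revuz}) and (c), $\langle M^{[f^n_j]}\rangle_T\to0$ $P_x$-a.s. for q.e. $x$. So the covariation terms converge, by the Kunita--Watanabe inequality. The integrals against $M^{[u_j]}$ converge because their integrands converge uniformly. By \cite[Corollary 3.2]{CMS12}, convergence of the integrands both uniformly and in $\DE$ implies that, along a subsequence, the integrals against $N^{[u_j]}$ converge locally uniformly, $P_x$-a.s. for q.e. $x$. Finally, the terms of the jump sum are dominated by a fixed multiple of the summable family $|\Delta u(X_s)|^2$.
\end{proof}

From now on, $(\cE,\DE)$ is a quasi-regular {\it semi-}Dirichlet form in the sense of \cite{MOR}, so that the dual semigroup need not be sub-Markovian. We keep the notation $\|\cdot\|$, $K$, $\tE$ and $X$. An {\it exhaustion} is an increasing sequence of quasi-open sets whose union is $E$ q.e. A quasi-continuous function is in $\DE_{loc}$ if it agrees with an element of $\DE$ on each member of some exhaustion. We use the following facts (see \cite{K08} and \cite[Section 2]{CMS18}).
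\begin{itemize}
\item The fine interiors of the members of a nest form an exhaustion.
\item The exit times of an exhaustion increase to $\zeta$, $P_x$-a.s. for q.e. $x$.
\item For quasi-open $G$, the restriction of $\cE$ to $\DE_G:=\{f\in\DE:f=0\mbox{ q.e. off }G\}$ is a quasi-regular semi-Dirichlet form. It is associated with the part process $X^G$, whose resolvent we denote by $R^G_\alpha$.
\end{itemize}
Fix a Borel function $\varphi\in L^1(E;m)$ with $0<\varphi\le1$, and define $h,\hat h\in\DE$ by
\[
\tE_1(f,h)=\cE_1(f,\hat h)=(f,\varphi),\qquad f\in\DE.
\]

\begin{prop}\label{reduce}
There is an exhaustion $\{G_n\}$ such that, for each $G=G_n$,
\[
\cE'(f,g):=\cE_1(f,\hat hg),\qquad f,g\in\DE_G,
\]
is a quasi-regular Dirichlet form on $L^2(G;\hat hm)$. Its process is $X^G$ killed at rate $1$.
\end{prop}
\begin{proof}
(i) {\it An auxiliary symmetric form.} We have $\cE(f^+,f^-)\le0$ for all $f\in\DE$. So $\tE$ and the dual form are positivity preserving, and $h,\hat h\ge0$. Let $g$ be $h$ or $\hat h$, and put $f_n=(R_1\varphi-ng)^+$. Then
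\[
\|f_n\|^2+n(f_n,\varphi)\le K\|f_n\|\|R_1\varphi\|.
\]
Thus $f_n\to0$ weakly, and suitable convex combinations tend to $0$ q.e. Since $f_n=R_1\varphi>0$ on $\{g=0\}$, we conclude that $h,\hat h>0$ q.e.

Following Ma and R\"ockner \cite{MR95}, define $\cD(f,g)=\tE_1(hf,hg)$ on $D(\cD)=h^{-1}\DE$. As $h$ is 1-excessive for $\tE$, this is a symmetric Dirichlet form on $L^2(E;h^2m)$. It has the same nests as $\cE$ and is quasi-regular. (For the separation of points, note that the functions $(h\wedge c)/h$, with $c>0$ rational, determine $h$.) We denote its energy measures by $\gamma_f$ and $\gamma_{f,g}$.

(ii) {\it The sets $G_n$.} Let $B_n=\{1/n<h<n,\ 1/n<\hat h<n\}$. On $B_n$, both $h$ and $\hat h$ are Lipschitz functions of the pair $((h\wedge n^{-1})/h,\hat h/h)\in D(\cD)^2$, which takes its values there in $[n^{-2},n^2]^2$. So they agree on $B_n$ with bounded elements $q_n,\hat q_n$ of $D(\cD)$. Put $e_n=(n\hat h)\wedge1$, and define $r_n\in D(\cD)$ by $\cD(f/h,r_n)=\cE_1(f,e_n)$ for $f\in\DE$. Choose $c_n>0$ such that the smooth measure $\gamma=\sum_nc_n(\gamma_{q_n}+\gamma_{\hat q_n}+\gamma_{r_n})$ is finite.

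A smooth measure of a symmetric Dirichlet form is of Kato class on each member of some nest \cite{AM}, and Kato class measures are form bounded with relative bound zero \cite{SV}. So there is a nest $\{F_n\}$ with
\begin{equation}\label{formb}
\int_{F_n}(f/h)^2d\gamma\le\eta\|f\|^2+C_{n,\eta}(f,f),\qquad f\in\DE,\ \eta>0.
\end{equation}
Let $G_n$ be the intersection of $B_n$ with the fine interior of $F_n$. Fix $n$, write $G=G_n$, and let $C$ denote constants independent of $f$.

(iii) {\it Continuity and coercivity.} The product inequality (\ref{prod}) holds for $\cD$, and extends to unbounded $g$ by truncation. Apply it to $q_n\cdot(f/h)$ and $\hat q_n\cdot(f/h)$, and use (\ref{formb}). We find that multiplication by $h$ and by $\hat h$ is bounded on $\DE_G$. Thus $\cE'$ is well defined and $|\cE'(f,g)|\le C\|f\|\|g\|$.

Let $f\in\DE_G$ be bounded. Then $f$ and $f/h$ are bounded elements of $D(\cD)$, with $\cD$-norms at most $C\|f\|$. Hence $f^2\in\DE_G$, and the product rule for energy measures (see the proof of \cite[Theorem 2.2]{CMS12}) gives
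\[
2\cE_1(f^2,e_n)=2\cD(f\cdot(f/h),r_n)=\int f\,d\gamma_{f/h,r_n}+\int(f/h)\,d\gamma_{f,r_n}.
\]
By the Cauchy--Schwarz inequality and (\ref{formb}),
\begin{equation}\label{small}
|\cE_1(f^2,e_n)|\le C\|f\|\Big(\int(f/h)^2d\gamma\Big)^{1/2}\le\|f\|^2+C(f,f).
\end{equation}
Since $f^2-2fPf+P(f^2)\ge0$ for the sub-Markovian operators $P=e^{-t}p_t$, we have
\[
2\cE_1(f,gf)\ge\cE_1(f^2,g)\qquad\mbox{whenever }g\ge0\mbox{ and }g,gf\in\DE.
\]
The choice $g=\hat h$ gives $2\cE'(f,f)\ge(f^2,\varphi)\ge0$. The choice $g=n\hat h-e_n$, together with $e_nf=f$ and (\ref{small}), gives
\[
2n\cE'(f,f)\ge2\|f\|^2-\cE_1(f^2,e_n)\ge\|f\|^2-C(f,f).
\]
By density, both bounds on $\cE'(f,f)$ hold on all of $\DE_G$. So $\cE'$ is a coercive closed form on $L^2(G;\hat hm)$ whose form norm is equivalent to $\|\cdot\|$.

(iv) {\it The Markov properties.} For $f\in L^2(G;m)$ and $g\in\DE_G$ we have $\cE_{\alpha+1}(R^G_{\alpha+1}f,\hat hg)=(f,\hat hg)$. So the resolvent of $\cE'$ is $R^G_{\alpha+1}$, which is sub-Markovian. As $\hat h$ is 1-coexcessive,
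\[
(\alpha R^G_{\alpha+1}f,\hat h)\le(\alpha R_{\alpha+1}f,\hat h)\le(f,\hat h),\qquad f\ge0.
\]
Hence the dual resolvent in $L^2(G;\hat hm)$ is sub-Markovian too. Quasi-regularity is inherited from the part of $\cE$ on $G$, which has the same domain and an equivalent norm.
\end{proof}

\begin{thm}\label{semi}
Let $(\cE,\DE)$ be any quasi-regular semi-Dirichlet form.

{\rm(i)} Let $u,v\in\DE_{loc}$. For q.e. $x$ there are, under $P_x$, c\`adl\`ag processes $\int_0^tv(X_{s-})dA^{[u]}_s$ and $[v,u]_t$ on $[0,\zeta)$ with the following property. For every $T>0$ and every sequence $(\pi_n)$ of partitions of $[0,T]$ with $|\pi_n|\to0$ in $P_x$-probability, the sums $S^{\pi_n}(v,u)$ and $Q^{\pi_n}(v,u)$ converge to these processes uniformly on $[0,T]$, in $P_x$-probability on $\{T<\zeta\}$. The process $[v,u]$ is locally of finite variation and has jumps $\Delta v(X_s)\Delta u(X_s)$.

{\rm(ii)} Let $u_1,\dots,u_d\in\DE_{loc}$, and let $\Phi\in C^1(\mathbb R^d)$ have a locally Lipschitz gradient. Then $\Phi_j(u)\in\DE_{loc}$, and for q.e. $x$ formula {\rm(\ref{itof})} holds $P_x$-a.s. for all $t<\zeta$.
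\end{thm}
\begin{proof}
Let $f$ range over the finitely many given functions. Choose an exhaustion $\{V_k\}$ and $f_k\in\DE$ with $f=f_k$ on $V_k$. With $G_k$ as in Proposition \ref{reduce}, put
\[
g_k=kR_1^{G_k}\varphi,\qquad f^k=(-g_k)\vee(f_k\wedge g_k),\qquad U_k=V_k\cap\{1+\max_f|f|<g_k\}.
\]
Then $\{U_k\}$ is an exhaustion with $U_k\subset G_k$. The function $f^k$ is a bounded element of $\DE_{G_k}$ and equals $f$ on $U_k$. In case (ii), $\Phi_j(u)$ agrees on $U_k$ with $\Phi_j(u^k)-\Phi_j(0)+\Phi_j(0)(g_k\wedge1)\in\DE$. Let $\sigma_k$ be the exit time from $U_k$. Since $\sigma_k\uparrow\zeta$, it suffices to prove the assertions on $\{T<\sigma_k\}$, for q.e. $x\in U_k$.

Let $e$ be an independent exponential time with mean $1$. Let $X'$ be $X^{G_k}$ killed at $e$, and let $\zeta'$ be its lifetime. By Proposition \ref{reduce}, Theorems \ref{riemann} and \ref{ito} apply to $X'$ and the functions $f^k$.

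If $\tau$ is a stopping time of $X$, then $\tau\wedge\zeta'$ is a stopping time of $X'$, because the two processes have the same history up to time $t$ on $\{t<\zeta'\}$. Given $\pi_n=(\tau_i)$, put $\tau'_0=0$ and
\[
\tau'_{i+1}=\tau_{i+1}\wedge\zeta'\ \mbox{ if }\tau'_i<\zeta',\qquad\tau'_{i+1}=(\tau'_i+1/n)\wedge T\ \mbox{ otherwise}.
\]
This defines partitions $\pi_n'$ for $X'$ with $|\pi'_n|\le|\pi_n|\vee n^{-1}$. On $\{T<\sigma_k\wedge e\}$, the sums (\ref{sums}) formed with $X$, $\pi_n$ and the functions $f$ coincide with those formed with $X'$, $\pi'_n$ and the functions $f^k$. So on this event they converge in probability, to limits which do not depend on $(\pi_n)$ and which have all the stated properties, including (\ref{itof}).

The sums for $X$ do not involve $e$, and $\{e>T\}$ has positive probability and is independent of $X$. Hence the sums are Cauchy in $P_x$-probability on $\{T<\sigma_k\}$, and their limits have the same properties there. The limits are consistent in $k$ and $T$, which completes the proof.
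\end{proof}

\begin{rem}\rm
(i) For $\Phi\in C^2$, the chain rule for covariations \cite{Fo} turns the second term of (\ref{itof}) into $\frac12\sum_{i,j}\int_0^t\partial_i\partial_j\Phi(u(X_s))\,d[u_i,u_j]^c_s$. So Theorem \ref{ito} contains \cite[Theorem 3.4]{CMS12}. The Lipschitz condition on $\nabla\Phi$ is what keeps the integrands locally in $\DE$. For strongly local symmetric forms, Fitzsimmons \cite{Fi} showed that only locally Lipschitz functions operate on the Dirichlet space.

(ii) In Theorem \ref{semi} the integral is defined as the limit of its Riemann sums. For Dirichlet forms, Theorem \ref{riemann} identifies it with Nakao's integral. For semi-Dirichlet forms we make no assertion at the time $\zeta$, whereas \cite{CMS18}, under its additional assumptions, also treats the totally inaccessible part of $\zeta$.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{AM} S. Albeverio and Z.-M. Ma, Additive functionals, nowhere Radon and Kato class smooth measures associated with Dirichlet forms, Osaka J. Math. 29 (1992), 247--265.

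\bibitem{CMS12} C.-Z. Chen, L. Ma and W. Sun, Stochastic calculus for Markov processes associated with non-symmetric Dirichlet forms, Sci. China Math. 55 (2012); numbering as in arXiv:1111.3257.

\bibitem{CMS18} C.-Z. Chen, L. Ma and W. Sun, Stochastic calculus for Markov processes associated with semi-Dirichlet forms, Tohoku Math. J. 70 (2018); arXiv:1406.2351.

\bibitem{CFKZ} Z.-Q. Chen, P. J. Fitzsimmons, K. Kuwae and T.-S. Zhang, Stochastic calculus for symmetric Markov processes, Ann. Probab. 36 (2008), 931--970.

\bibitem{CF} Z.-Q. Chen and M. Fukushima, Symmetric Markov Processes, Time Change, and Boundary Theory, Princeton University Press, 2012.

\bibitem{CMR} Z.-Q. Chen, Z.-M. Ma and M. R\"ockner, Quasi-homeomorphisms of Dirichlet forms, Nagoya Math. J. 136 (1994), 1--15.

\bibitem{DMS} K. Dupoiron, P. Mathieu and J. San Mart\'in, Formule d'It\^o pour des diffusions uniform\'ement elliptiques, et processus de Dirichlet, Potential Anal. 21 (2004); arXiv:math/0210118.

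\bibitem{Fi} P. J. Fitzsimmons, Superposition operators on Dirichlet spaces, Tohoku Math. J. 56 (2004), 327--340.

\bibitem{Fo} H. F\"ollmer, Calcul d'It\^o sans probabilit\'es, S\'eminaire de Probabilit\'es XV, Lecture Notes in Math. 850, Springer, 1981, 143--150.

\bibitem{FP} H. F\"ollmer and P. Protter, On It\^o's formula for multidimensional Brownian motion, Probab. Theory Related Fields 116 (2000), 1--20.

\bibitem{FPS} H. F\"ollmer, P. Protter and A. N. Shiryaev, Quadratic covariation and an extension of It\^o's formula, Bernoulli 1 (1995), 149--169.

\bibitem{Fu99} M. Fukushima, On semi-martingale characterizations of functionals of symmetric Markov processes, Electron. J. Probab. 4 (1999), no. 18.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, Dirichlet Forms and Symmetric Markov Processes, de Gruyter, 1994.

\bibitem{GG} V. I. Gurarii and N. I. Gurarii, On bases in uniformly convex and uniformly smooth Banach spaces, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 210--215.

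\bibitem{JS} J. Jacod and A. N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.

\bibitem{Ja} R. C. James, Super-reflexive spaces with bases, Pacific J. Math. 41 (1972), 409--419.

\bibitem{K08} K. Kuwae, Maximum principles for subharmonic functions via local semi-Dirichlet forms, Canad. J. Math. 60 (2008), 822--874.

\bibitem{K10} K. Kuwae, Stochastic calculus over symmetric Markov processes without time reversal, Ann. Probab. 38 (2010), 1532--1569.

\bibitem{MOR} Z.-M. Ma, L. Overbeck and M. R\"ockner, Markov processes associated with semi-Dirichlet forms, Osaka J. Math. 32 (1995), 97--119.

\bibitem{MR92} Z.-M. Ma and M. R\"ockner, Introduction to the Theory of (Non-Symmetric) Dirichlet Forms, Springer, 1992.

\bibitem{MR95} Z.-M. Ma and M. R\"ockner, Markov processes associated with positivity preserving coercive forms, Canad. J. Math. 47 (1995), 817--840.

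\bibitem{N} S. Nakao, Stochastic calculus for continuous additive functionals of zero energy, Z. Wahrsch. Verw. Gebiete 68 (1985), 557--578.

\bibitem{O} Y. Oshima, Lectures on Dirichlet Spaces, Universit\"at Erlangen-N\"urnberg, 1988.

\bibitem{SV} P. Stollmann and J. Voigt, Perturbation of Dirichlet forms by measures, Potential Anal. 5 (1996), 109--138.

\bibitem{W12} A. Walsh, Extended It\^o calculus for symmetric Markov processes, Bernoulli 18 (2012); arXiv:1211.5272.

\bibitem{W} A. Walsh, Stochastic integration with respect to additive functionals of zero quadratic variation, Bernoulli 19 (2013), 2414--2436.

\end{thebibliography}

\end{document}
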